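\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,bm,cite}
\usepackage[margin=1in]{geometry}

\newcommand{\La}{\bm\Lambda}
\newcommand{\Si}{\bm\Sigma}
\newcommand{\Ga}{\bm\Gamma}
\newcommand{\De}{\bm\Delta}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bI}{\mathbf I}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\bO}{\mathbf 0}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}

\title{Degraded Compound Multi-receiver Wiretap Channels\\
with Arbitrary Groups of Users and Eavesdroppers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a transmitter that sends one confidential message to each of
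several groups of users in the presence of a group of eavesdroppers.
Consecutive groups are separated, in the degradation order, by a fictitious
user. Ekrem and Ulukus studied two secrecy scenarios for two groups of users.
They allowed one eavesdropper in the first scenario, and their Gaussian
multiple-input multiple-output (MIMO) capacity regions require the weaker
group to consist of one user. We remove these restrictions. For both
scenarios, we find the secrecy capacity region of the discrete memoryless
channel and of the Gaussian MIMO channel, for any number of groups, users and
eavesdroppers. The Gaussian converse rests on a comparison theorem that
replaces an arbitrary input by one Gaussian input for all receivers at once.
We then show that the fictitious users cannot be dispensed with. If each
weaker user is only assumed to be degraded with respect to each stronger user,
the single-letter regions can be strictly smaller than the capacity regions,
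for both Gaussian and discrete channels, even without eavesdroppers.
\end{abstract}

\section{Introduction}

The wiretap channel of Wyner~\cite{Wyner} and Csisz\'ar and K\"orner~\cite{CK}
has one legitimate receiver and one eavesdropper. In a {\it multi-receiver}
wiretap channel, several receivers want different confidential
messages~\cite{EU-BC,EU-MIMO}. In a {\it compound} wiretap channel, one
message must reach every member of a group of receivers and be hidden from
every member of a group of eavesdroppers~\cite{LKPS}.

Ekrem and Ulukus~\cite{EU} combined the two models. Their channel has a
stronger group of users, a weaker group of users, and a group of
eavesdroppers. As in the compound broadcast channel of Weingarten et
al.~\cite{WLSSV}, a fictitious user lies between consecutive groups. In their
first scenario, both messages are hidden from the eavesdroppers. In their
second scenario, the message of the stronger group is also hidden from the
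weaker group. Their results have three restrictions. First, the first scenario
is solved for one eavesdropper, and they remark that an extension to several
does not seem possible. Second, the Gaussian MIMO regions are found only when
the weaker group has one user. For larger groups, \cite[Theorem~7]{EU} gives
the maximum of $R_1+\mu R_2$ in the first scenario for $\mu\le1$. Third, the
fictitious users are required, although the authors point out that pairwise
degradedness might be the more natural assumption.

The closest other results treat either compound channels without secrecy, or
secrecy with totally ordered users. Chong and Liang~\cite{CL} extended the
Gaussian result of~\cite{WLSSV} to any number of groups, without
eavesdroppers. Layered secrecy with one user per group was solved by Liu et
al.~\cite{LLPS} for two users, and by Zou et al.~\cite{ZLLS} for any number of
users. The vector form of Costa's entropy power inequality stated
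in~\cite{LLPS} needs a commutativity assumption~\cite{CHW}, and the extremal
inequality derived from it was reproved by Xu and Chen~\cite{XC}. We use
neither inequality. To our knowledge, none of the three restrictions above has
been resolved.

In this work, we first obtain the secrecy capacity regions of both scenarios
for any number of groups, of any sizes, and any number of eavesdroppers. The
converse uses the auxiliary random variables of~\cite{EU}, one for each layer.
Several eavesdroppers can be handled in the first scenario because we bound
cumulative sums of rates instead of individual rates.

Next, we evaluate both regions for the Gaussian MIMO channel. The extremal
inequality of~\cite{WLSSV} concerns weighted sums of entropies whose signs
change once along the degradation order. For $\mu>1$ the signs change twice,
which is why \cite[Theorem~7]{EU} stops at $\mu=1$. We avoid weighted sums
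altogether. We construct one covariance matrix per layer, depending only on
the input distribution and the fictitious users, that serves all receivers
simultaneously. The construction is a variant of Stam's heat flow
argument~\cite{Stam} in which the added noise is adapted to the current Fisher
information matrix. It relies on a monotonicity property that we take
from~\cite{EU-MIMO}. Gaussian comparisons for other entropy functionals appear
in~\cite{AC}.

Finally, we ask whether the same regions hold under pairwise degradedness, and
show that they do not. We construct channels on which a code over two channel
uses beats every single-letter choice of auxiliary random variables. At a
suitable rate for the stronger group, the rate of the weaker group improves by
an arbitrarily large factor. Multi-letter improvements of inner bounds are
known for non-degraded broadcast channels~\cite{NY,HLL}. In our example, every
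weak user is degraded with respect to every strong user.

\section{System Model}

A memoryless channel with input $X$ has finite nonempty groups of outputs
$\cG_1,\ldots,\cG_{L+1}$. The first $L$ groups are legitimate users, and
$\cG_{L+1}$ consists of the eavesdroppers. Only the marginal channels matter.
We write $A\succeq B$ if the output $B$ is stochastically degraded with
respect to the output $A$. The channel is {\it degraded} if there are
fictitious outputs $F_1,\ldots,F_L$ with
\begin{align}
A\succeq F_m\succeq B\qquad\text{for all }A\in\cG_m,\ B\in\cG_{m+1},\
m=1,\ldots,L. \label{deg}
\end{align}
For $L=2$, this is the model of~\cite{EU}, where $F_1,F_2$ are called
$Y^*,Z^*$. The channel is {\it pairwise degraded} if
\begin{align}
A\succeq B\qquad\text{for all }A\in\cG_m,\ B\in\cG_{m+1},\ m=1,\ldots,L.
\label{pair}
\end{align}
We consider channels with finite alphabets and the Gaussian channels defined
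next. Logarithms are natural.

\subsection{Gaussian MIMO Channels}

Here $X$ is a real vector, and each output has the form $\mathbf HX+N$ with
$N$ standard Gaussian. Such an output is equivalent to
\begin{align}
Y_{\La}=\La^{1/2}X+N,\qquad \La=\mathbf H^\top\mathbf H .
\end{align}
We call $\La$ its {\it precision matrix}, and identify each output with this
matrix. An output $X+N$ with noise covariance $\Si$ has $\La=\Si^{-1}$.
Independent observations with precision matrices $\La$ and $\La'$ are together
equivalent to $Y_{\La+\La'}$. We read (\ref{deg}) and (\ref{pair}) in the
positive semi-definite order, and denote the precision matrix of $F_m$ by
$\La_m^*$. Codes of length $n$ must satisfy
$\frac1n\sum_iE[X_iX_i^\top]\preceq\bS$, where $\bS\succ\bO$. We write
\begin{align}
g(\bK,\La)=\tfrac12\log|\bI+\bK\La|
\end{align}
for the value of $I(X;Y_{\La})$ when $X$ is Gaussian with covariance $\bK$.

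\section{Problem Statement and Main Results}

The messages $W_1,\ldots,W_L$ are independent and uniform, with rates
$R_1,\ldots,R_L$. The encoder may be stochastic. Every user in $\cG_m$ must
decode $W_m$ with vanishing error probability. The secrecy capacity region is
the closure of the set of rate tuples for which this is possible under the
secrecy condition of the scenario.

By a {\it chain} we mean random variables
$U_L\to\cdots\to U_2\to U_1=X$ forming a Markov chain, with
$E[XX^\top]\preceq\bS$ in the Gaussian case. We let $U_{L+1}$ be a constant.
The outputs depend on the chain only through $X$.

\subsection{The First Scenario: External Eavesdroppers}

The secrecy condition is
\begin{align}
I(W_1,\ldots,W_L;Z^n)=o(n),\qquad Z\in\cG_{L+1}.
\end{align}
Let $\cR_{\rm ext}$ be the closure of the union, over all chains, of the
non-negative rate tuples with
\begin{align}
\sum_{l=m}^LR_l\le\sum_{l=m}^L\min_{Y\in\cG_l}I(U_l;Y|U_{l+1})
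-\max_{Z\in\cG_{L+1}}I(U_m;Z),\qquad m=1,\ldots,L. \label{ext}
\end{align}

\begin{Theo}\label{t:ext}
For a degraded channel, the secrecy capacity region of the first scenario is
$\cR_{\rm ext}$. For a pairwise degraded channel, $\cR_{\rm ext}$ is
achievable.
\end{Theo}
Appendix~\ref{a:single} contains the proof. For two groups, in the notation
of~\cite{EU}, the bounds read
\begin{align*}
R_2&\le\min_{k,t}\ \big[I(U;Y_k^2)-I(U;Z_t)\big],\\
R_1+R_2&\le\min_{j,k,t}\ \big[I(X;Y_j^1|U)+I(U;Y_k^2)-I(X;Z_t)\big].
\end{align*}
The worst eavesdropper in the second bound may differ from the one in the
first. With one eavesdropper and one user per group, (\ref{ext}) is the region
of~\cite{EU-BC}.

\subsubsection{Gaussian MIMO Channels}

The following theorem is our tool for evaluating single-letter regions.

\begin{Theo}\label{t:comp}
Fix a chain and matrices $\La_1^*\succeq\cdots\succeq\La_L^*\succeq\bO$. There
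are matrices $\bO\preceq\bK_2\preceq\cdots\preceq\bK_L\preceq\bS$ and numbers
$c_2,\ldots,c_L$ such that, for $m=2,\ldots,L$,
\begin{align}
I(X;Y_{\La}|U_m)&\ge g(\bK_m,\La)+c_m
&&\text{if }\ \La_m^*\preceq\La\preceq\La_{m-1}^*, \label{inside}\\
I(X;Y_{\La}|U_m)&\le g(\bK_m,\La)+c_m
&&\text{if }\ \bO\preceq\La\preceq\La_m^*\ \text{ or }\ \La\succeq\La_{m-1}^*.
\label{outside}
\end{align}
\end{Theo}
We prove this in Appendix~\ref{a:comp}. Theorems~5 and~12 of~\cite{EU} give
equality at the two ends of the interval and the bound (\ref{outside}). The
new part is (\ref{inside}), which holds on the whole matrix interval. This is
where the users of $\cG_m$ lie, and they need not be comparable with one
another. In the scalar case, the corresponding statement is
\cite[Theorem~10]{EU}, a consequence of Costa's inequality~\cite{Costa}.

For matrices
\begin{align}
\bO=\bK_1\preceq\bK_2\preceq\cdots\preceq\bK_L\preceq\bK_{L+1}=\bS,
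\label{nest}
\end{align}
define
\begin{align}
\rho_m(\La)=\frac12\log\frac{|\bI+\bK_{m+1}\La|}{|\bI+\bK_m\La|}.
\end{align}

\begin{Theo}\label{t:gext}
For a degraded Gaussian MIMO channel, the secrecy capacity region of the first
scenario is the union, over (\ref{nest}), of the non-negative rate tuples with
\begin{align}
\sum_{l=m}^LR_l\le\sum_{l=m}^L\min_{\La\in\cG_l}\rho_l(\La)
-\max_{\La\in\cG_{L+1}}\sum_{l=m}^L\rho_l(\La),\qquad m=1,\ldots,L.
\end{align}
If $L=2$ and there is one eavesdropper $\La_Z$, it is also the union of the
rectangles
\begin{align}
0\le R_m\le\min_{\La\in\cG_m}\rho_m(\La)-\rho_m(\La_Z),\qquad m=1,2.
\label{rect}
\end{align}
\end{Theo}
The proof is in Appendix~\ref{a:gauss}. No time-sharing is needed. The last
statement extends \cite[Theorem~6]{EU} to any number of weak users, and
\cite[Theorem~7]{EU} to all $\mu$.

\subsection{The Second Scenario: Layered Confidential Messages}

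The secrecy condition is now
\begin{align}
I(W_m;B^n|W_{m+1},\ldots,W_L)=o(n),\qquad B\in\cG_{m+1},\ m=1,\ldots,L.
\end{align}
Let $\cR_{\rm lay}$ be the closure of the union, over all chains, of the
non-negative rate tuples with
\begin{align}
R_m\le\min_{Y\in\cG_m}I(U_m;Y|U_{m+1})-\max_{B\in\cG_{m+1}}I(U_m;B|U_{m+1}),
\qquad m=1,\ldots,L. \label{lay}
\end{align}

\begin{Theo}\label{t:lay}
For a degraded channel, the secrecy capacity region of the second scenario is
$\cR_{\rm lay}$. For a pairwise degraded channel, $\cR_{\rm lay}$ is
achievable.
\end{Theo}
This is proved together with Theorem~\ref{t:ext} in Appendix~\ref{a:single}.
The case $L=2$ is \cite[Theorem~8]{EU}, and the case of one receiver per group
is in~\cite{ZLLS}.

\subsubsection{Gaussian MIMO Channels with Layered Messages}

\begin{Theo}\label{t:glay}
For a degraded Gaussian MIMO channel, the secrecy capacity region of the
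second scenario is the union, over (\ref{nest}), of the non-negative rate
tuples with
\begin{align}
R_m\le\min_{\La\in\cG_m}\rho_m(\La)-\max_{\La\in\cG_{m+1}}\rho_m(\La),
\qquad m=1,\ldots,L.
\end{align}
\end{Theo}
See Appendix~\ref{a:gauss} for the proof. The case $L=2$, $|\cG_2|=1$ is
\cite[Theorem~13]{EU}. Removing the eavesdroppers from Theorem~\ref{t:gext}
gives the model of~\cite{CL}.

\subsection{Channels without Fictitious Users}

The regions above make no reference to $F_1,\ldots,F_L$, and they are
achievable under (\ref{pair}). One might therefore expect (\ref{pair}) to
suffice for the converse too. It does not.

\begin{Theo}\label{t:counter}
Let $L=2$ and $d\ge8$, and fix either scenario. There are a pairwise degraded
Gaussian MIMO channel with $2d$ transmit antennas and an achievable pair
$(R_1,R_2)$ with $R_2>0$, such that every pair $(R_1,R_2')$ in the closed
convex hull of the corresponding region $\cR_{\rm ext}$ or $\cR_{\rm lay}$
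satisfies
\begin{align}
R_2'<\frac8d\,R_2 .
\end{align}
The channel may be chosen either with a trivial eavesdropper, or with all
precision matrices positive definite. The same conclusion holds for a pairwise
degraded channel with finite alphabets, no input constraint, and a trivial
eavesdropper.
\end{Theo}
The construction is given in Appendix~\ref{a:counter}. The comparison is with
all chains, Gaussian or not. With a trivial eavesdropper, the first scenario
is the compound broadcast channel. Hence the fictitious user cannot be removed
from the theorems of~\cite{WLSSV,CL} either.

\section{Conclusions}

We determined the secrecy capacity regions of the degraded compound
multi-receiver wiretap channel in both scenarios, for discrete memoryless and
Gaussian MIMO channels, with no restriction on the numbers of groups, users or
eavesdroppers. The remaining structural assumption is the existence of
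fictitious users, and we showed that the formulas fail without it. We have not
determined the capacity region of the general pairwise degraded channel.

\appendix

\section{Proofs of Theorems~\ref{t:ext} and~\ref{t:lay}}\label{a:single}

\subsection{Achievability}

Assume (\ref{pair}), fix a chain, and put
$a_m=\min_{Y\in\cG_m}I(U_m;Y|U_{m+1})$. In the Gaussian case, we may assume
$E[XX^\top]\prec\bS$, by scaling $X$ and using the continuity estimate
(\ref{lip}) below.

Choose rates $R_m,r_m\ge0$ with $R_m+r_m=a_m$. Layer $m$ has an index
$v_m=(w_m,k_m)$, consisting of a message of rate $R_m$ and a uniform dummy
index of rate $r_m$. For $m=L,\ldots,1$, draw each codeword
$u_m^n(v_m,\ldots,v_L)$ independently from $\prod_ip(u_{m,i}|u_{m+1,i})$ given
its parent. The encoder sends $u_1^n$. Denote the random codebook by
$\mathcal C$.

We first bound the leakage, by the usual resolvability
argument~\cite{Hayashi}. Fix $m$ and an output $B$, and let
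\begin{align*}
\imath_q=\log\frac{p(B^n|U_q^n)}{p(B^n|U_{m+1}^n)},\qquad q=1,\ldots,m,
\end{align*}
where the densities are those of the i.i.d.\ chain. We claim that
\begin{align}
I(W_1,\ldots,W_m;B^n|W_{m+1},\ldots,W_L,\mathcal C)
\le E\log\Big(1+\sum_{q=1}^me^{\imath_q-n(r_q+\cdots+r_m)}\Big).
\label{leak}
\end{align}
Conditioning also on $k_{m+1},\ldots,k_L$ can only increase the left side,
since these indices are independent of the messages. The result is at most the
expected divergence from $p(\cdot|U_{m+1}^n)$ of the law of $B^n$ given the
codebook, the messages and these indices. That law is the average of
$p(\cdot|x^n)$ over the tuples $(k_1,\ldots,k_m)$. Fix the transmitted
codewords and $B^n$, and move the expectation over the other codewords inside
the logarithm by Jensen's inequality. Consider the tuples that agree with the
transmitted one in layers $q,\ldots,m$ and, if $q>1$, differ in layer $q-1$.
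Each has expected likelihood $p(B^n|U_q^n)$, and they form a fraction at most
$e^{-n(r_q+\cdots+r_m)}$ of all tuples. Summing over $q=1,\ldots,m+1$ gives
(\ref{leak}).

By the $L^1$ law of large numbers, the right side of (\ref{leak}) is at most
\begin{align}
n\sum_{q=1}^m\big[I(U_q;B|U_{m+1})-(r_q+\cdots+r_m)\big]^++o(n).
\label{leak2}
\end{align}

In the first scenario, let $e_m=\max_{Z\in\cG_{L+1}}I(U_m;Z)$ and
$r_m=e_m-e_{m+1}\ge0$. If $Z$ attains $e_m$, then
$r_m\le I(U_m;Z|U_{m+1})\le a_m$ by (\ref{pair}). Hence $R_m=a_m-r_m$ is
non-negative, and all bounds in (\ref{ext}) hold with equality. The sum in
(\ref{leak2}) vanishes for $m=L$ and every eavesdropper.

In the second scenario, let $r_m=\max_{B\in\cG_{m+1}}I(U_m;B|U_{m+1})\le a_m$.
For $B\in\cG_{m+1}$, (\ref{pair}) gives
$I(U_q;B|U_{m+1})=\sum_{l=q}^mI(U_l;B|U_{l+1})\le\sum_{l=q}^mr_l$. The sum in
(\ref{leak2}) again vanishes.

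Now multiply all $R_m$ and $r_m$ by $1-\eta$. A user $Y\in\cG_m$ decodes
layers $L,\ldots,m$ successively. This succeeds by the standard analysis of
superposition coding~\cite{EGK}, since $I(U_l;Y|U_{l+1})\ge a_l$ for $l\ge m$.
A layer with $a_l=0$ has one codeword and needs no decoding. The leakage is
$nO(\eta)+o(n)$. The covariance constraint holds with probability tending to
one, by the law of large numbers. Markov's inequality yields one codebook
meeting these finitely many requirements, and we let $\eta\to0$ slowly with
$n$.

It remains to reach the other points of (\ref{ext}). A part of $W_m$ may be
carried in any layer $l\ge m$, because $\cG_m$ decodes these layers. Place
$W_L,W_{L-1},\ldots,W_1$ in this order, always using the highest-numbered
layer with room left. The inequalities (\ref{ext}) say exactly that this is
possible.

\subsection{Converse}

For outputs $A\succeq B$ and a variable $V$ that affects them only through
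$X$, write
\begin{align*}
\delta(A,B|V)=I(X;A|V)-I(X;B|V)\ge0 .
\end{align*}
If $V'\to V\to X$, then
\begin{align}
\delta(A,B|V')-\delta(A,B|V)=I(V;A|V')-I(V;B|V')\ge0. \label{mono}
\end{align}
Choose any $Y_l\in\cG_l$ for $l=1,\ldots,L+1$. Since
$I(U_l;A|U_{l+1})=I(X;A|U_{l+1})-I(X;A|U_l)$ for every output $A$, we have
\begin{align}
\sum_{l=m}^LI(U_l;Y_l|U_{l+1})-I(U_m;Y_{L+1})
&=\sum_{l=m}^L\delta(Y_l,Y_{l+1}|U_{l+1})-\delta(Y_m,Y_{L+1}|U_m),
\label{id1}\\
I(U_m;Y_m|U_{m+1})-I(U_m;Y_{m+1}|U_{m+1})
&=\delta(Y_m,Y_{m+1}|U_{m+1})-\delta(Y_m,Y_{m+1}|U_m). \label{id2}
\end{align}
The bounds (\ref{ext}) and (\ref{lay}) are the minima of these expressions
over the choice of outputs.

Consider a sequence of reliable and secure codes. Put
$T_m=(W_m,\ldots,W_L)$, let $T_{L+1}$ be constant, and let $\delta_n$ denote
$\delta$ for $n$ channel uses. The identities above also hold for $n$ uses,
with $T_l$ in place of $U_l$. Fano's inequality and the secrecy conditions
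therefore give, in the two scenarios respectively,
\begin{align}
n\sum_{l=m}^LR_l&\le\sum_{l=m}^L\delta_n(Y_l,Y_{l+1}|T_{l+1})
-\delta_n(Y_m,Y_{L+1}|T_m)+o(n), \label{n1}\\
nR_m&\le\delta_n(Y_m,Y_{m+1}|T_{m+1})-\delta_n(Y_m,Y_{m+1}|T_m)+o(n).
\label{n2}
\end{align}
Telescoping the quantities $I(X^n;A^i,B_{i+1}^n|T)$ over $i$ gives
Csisz\'ar's identity
\begin{align}
\delta_n(A,B|T)=\sum_{i=1}^n\delta(A_i,B_i|T,A^{i-1},B_{i+1}^n).
\label{csis}
\end{align}

Fix degrading channels $F_1\to\cdots\to F_L$. Let $Q$ be an independent
uniform time index, and define
\begin{align*}
X=X_Q,\qquad U_m=\big(Q,\ T_m,\ F_{m-1}^{Q-1},\ F_{m,Q+1}^n\big),\qquad
m=2,\ldots,L.
\end{align*}
We obtain $U_{m+1}$ from $U_m$ by dropping $W_m$ and degrading the other
entries. Hence these variables form a chain, which does not depend on the
choice of $Y_1,\ldots,Y_{L+1}$.

For $l<L$, we have $Y_l\succeq F_l$ and $Y_{l+1}\succeq F_{l+1}$. Thus
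$U_{l+1}$ can be simulated from $Q$ and the conditioning variables in
(\ref{csis}) for $(A,B,T)=(Y_l,Y_{l+1},T_{l+1})$. This is trivially true for
$l=L$ as well. By (\ref{mono}),
\begin{align}
\delta_n(Y_l,Y_{l+1}|T_{l+1})\le n\,\delta(Y_l,Y_{l+1}|U_{l+1}). \label{up}
\end{align}
For $m\ge2$ and $B\in\{Y_{m+1},Y_{L+1}\}$, we have $F_{m-1}\succeq Y_m$ and
$F_m\succeq B$. The simulation now goes in the other direction, and
\begin{align}
\delta_n(Y_m,B|T_m)\ge n\,\delta(Y_m,B|U_m). \label{down}
\end{align}
This also holds for $m=1$, where the right side is zero. Substituting
(\ref{up}) and (\ref{down}) into (\ref{n1}) and (\ref{n2}), and letting
$n\to\infty$, completes the proof.

\section{Proof of Theorem~\ref{t:comp}}\label{a:comp}

\subsection{Background}

For a pair $(U,X)$ with $E[XX^\top]\preceq\bS$, let
\begin{align*}
\cI(\La)=I(X;Y_{\La}|U),\qquad \bM(\La)=E\,{\rm Cov}(X|U,Y_{\La}).
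\end{align*}
We use the matrix I-MMSE relation~\cite{GSV,PV,PP}, averaged over $U$. It
states that $\cI$ is continuous on $\La\succeq\bO$ and continuously
differentiable on $\La\succ\bO$, with $\nabla\cI=\frac12\bM$. In particular,
\begin{align}
|\cI(\La)-\cI(\La')|\le\tfrac12\|\La-\La'\|\,E\|X\|^2 . \label{lip}
\end{align}
A linear estimator shows that
$\bM(\La)\preceq(\bS^{-1}+\La)^{-1}=2\nabla_{\La}g(\bS,\La)$. Hence
\begin{align}
g(\bS,\La)-\cI(\La)\ \text{ is non-negative and non-decreasing in }\La.
\label{worst}
\end{align}

Until the last subsection, assume that $\bM(\La)\succ\bO$ for all $\La$.
Estimate the error $X-E[X|U,Y_{\La}]$ linearly from an independent observation
of precision $\De\succeq\bO$. This gives
\begin{align}
\bM(\La+\De)\preceq\big(\bM(\La)^{-1}+\De\big)^{-1}. \label{lin}
\end{align}
So $\bM(\La)^{-1}-\La$ is non-decreasing in $\La$, and
\begin{align*}
\bK(\La)=\big(\bM(\La)^{-1}-\La\big)^{-1}
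\end{align*}
is positive definite and non-increasing, with $\bK(\bO)\preceq\bS$. This is the
monotonicity of \cite[Lemma~5]{EU} and~\cite{EU-MIMO}, written in terms of the
MMSE matrix. If $U'\to U\to X$, then $\bM_U\preceq\bM_{U'}$, so
\begin{align}
\bK_U(\La)\preceq\bK_{U'}(\La). \label{cond}
\end{align}

\subsection{An Interval Starting at Zero}

\begin{Lem}\label{l:flow}
For $\La_+\succ\bO$, there is a matrix $\bK$ with
$\bK(\La_+)\preceq\bK\preceq\bK(\bO)$ such that $\cI(\La)\ge g(\bK,\La)$ for
all $\bO\preceq\La\preceq\La_+$, with equality at $\La=\La_+$.
\end{Lem}

To prove this, define for $\Si\succ\bO$
\begin{align*}
h(\Si)=\cI(\Si^{-1})+\tfrac12\log|\Si|,\qquad
\bQ(\Si)=\Si+\bK(\Si^{-1}).
\end{align*}
These are the conditional entropy, up to a constant, and the inverse
conditional Fisher information matrix of $X$ plus Gaussian noise of covariance
$\Si$. The matrix inversion lemma and the monotonicity of $\bK(\cdot)$ give
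\begin{align}
\nabla h(\Si)=\tfrac12\bQ(\Si)^{-1},\qquad
\bQ(\Si+\Ga)\succeq\bQ(\Si)+\Ga\quad\text{for }\Ga\succeq\bO. \label{hq}
\end{align}

Consider the differential equation
\begin{align}
\frac{d}{ds}\Si_s=\bQ(\Si_s),\qquad \Si_0=\La_+^{-1}.
\end{align}
Its right side is continuous and lies between $\Si_s$ and $\Si_s+\bS$. By
Peano's theorem, it has a solution on $[0,\infty)$. This solution is
increasing, and $\Si_s\succeq e^s\Si_0$. Define
\begin{align}
\bK=\int_0^\infty e^{-t}\,\bK(\Si_t^{-1})\,dt,\qquad \bP=\Si_0+\bK .
\end{align}
The matrix $\bK(\Si_t^{-1})$ is non-decreasing in $t$, so
$\bK(\La_+)\preceq\bK\preceq\bK(\bO)$. Integrating
$\frac{d}{ds}(e^{-s}\Si_s)=e^{-s}\bK(\Si_s^{-1})$ gives
$e^s\bP-\Si_s=\int_s^\infty e^{s-t}\bK(\Si_t^{-1})\,dt$. Therefore
\begin{align}
\bK(\Si_s^{-1})\preceq e^s\bP-\Si_s\preceq\bS. \label{sand}
\end{align}
In particular, $\bQ_s=\bQ(\Si_s)$ satisfies $\bQ_s\preceq e^s\bP$.

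Fix $\Ga\succeq\bO$, and let
$\varphi(s)=h(\Si_s+\Ga)-\frac12\log|e^s\bP+\Ga|$. By (\ref{hq}),
\begin{align*}
2\varphi'(s)&=\tr\big[\bQ(\Si_s+\Ga)^{-1}\bQ_s\big]
-\tr\big[(e^s\bP+\Ga)^{-1}e^s\bP\big]\\
&\le\tr\big[(\bQ_s+\Ga)^{-1}\bQ_s\big]
-\tr\big[(e^s\bP+\Ga)^{-1}e^s\bP\big]\\
&=\tr\big[(e^s\bP+\Ga)^{-1}\Ga\big]-\tr\big[(\bQ_s+\Ga)^{-1}\Ga\big]\le0,
\end{align*}
with equality throughout if $\Ga=\bO$. Moreover,
\begin{align*}
\varphi(s)=\cI\big((\Si_s+\Ga)^{-1}\big)
-g\big(e^s\bP-\Si_s,(\Si_s+\Ga)^{-1}\big).
\end{align*}
This tends to zero as $s\to\infty$, by (\ref{sand}) and $\Si_s^{-1}\to\bO$.
Hence $\varphi(0)\ge0$, with equality if $\Ga=\bO$. But
$\varphi(0)=\cI(\La)-g(\bK,\La)$ for $\La=(\Si_0+\Ga)^{-1}$. This covers all
$\bO\prec\La\preceq\La_+$, and continuity covers singular $\La$. The lemma is
proved.

\subsection{A General Interval}

Let $\bO\prec\La_-\prec\La_+$. Apply Lemma~\ref{l:flow} to the pair
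$((U,Y_{\La_-}),X)$ and the matrix $\La_+-\La_-$. For this pair, the functions
corresponding to $\cI$ and $\bK(\cdot)$ are
\begin{align*}
\cI'(\De)=\cI(\La_-+\De)-\cI(\La_-),\qquad
\bK'(\De)^{-1}=\bK(\La_-+\De)^{-1}+\La_- .
\end{align*}
The matrix $\bK'$ given by the lemma thus has the form
$(\bK^{-1}+\La_-)^{-1}$, where
\begin{align}
\bK(\La_+)\preceq\bK\preceq\bK(\La_-). \label{between}
\end{align}
Also, $g(\bK',\De)=g(\bK,\La_-+\De)-g(\bK,\La_-)$. Put
$D(\La)=\cI(\La)-g(\bK,\La)$ and $c=D(\La_-)$. The lemma says that $D(\La)\ge c$
for $\La_-\preceq\La\preceq\La_+$, and that $D(\La_+)=c$. Next,
\begin{align*}
2\nabla D(\La)=\big(\bK(\La)^{-1}+\La\big)^{-1}-\big(\bK^{-1}+\La\big)^{-1}.
\end{align*}
By (\ref{between}), this is positive semi-definite for $\La\preceq\La_-$ and
negative semi-definite for $\La\succeq\La_+$. Integration along line segments
gives $D\le c$ on both of these sets.

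If $\La_1^*\succ\cdots\succ\La_L^*\succ\bO$, we apply this with $U=U_m$,
$\La_-=\La_m^*$ and $\La_+=\La_{m-1}^*$, and obtain (\ref{inside}) and
(\ref{outside}). The matrices are nested, since (\ref{between}) and
(\ref{cond}) give
\begin{align*}
\bK_m\preceq\bK_{U_m}(\La_m^*)\preceq\bK_{U_{m+1}}(\La_m^*)\preceq\bK_{m+1}.
\end{align*}

\subsection{Degenerate Cases}

In general, replace $X$ by $X+\sqrt\epsilon\,G$, where $G$ is an independent
standard Gaussian vector. Replace $\bS$ by $\bS+\epsilon\bI$, and $\La_m^*$ by
$\La_m^*+(L+1-m)\epsilon\bI$. Then
$\bM(\La)\succeq(\epsilon^{-1}\bI+\La)^{-1}\succ\bO$, so the preceding
argument applies. The new input changes $\cI(\La)$ by an amount between $0$
and $g(\epsilon\bI,\La)$.

The resulting matrices and constants are bounded, so they converge along a
sequence $\epsilon\to0$. If $\La_m^*\preceq\La\preceq\La_{m-1}^*$ or
$\La\preceq\La_m^*$, use the perturbed inequality at
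$\La+(L+1-m)\epsilon\bI$. If $\La\succeq\La_{m-1}^*$, use it at
$\La+(L+2-m)\epsilon\bI$. By (\ref{lip}), the limit proves the theorem.

\section{Proofs of Theorems~\ref{t:gext} and~\ref{t:glay}}\label{a:gauss}

Given (\ref{nest}), take independent zero-mean Gaussian vectors
$V_1,\ldots,V_L$ with covariances $\bK_{m+1}-\bK_m$, and put
$U_m=V_m+\cdots+V_L$. For this Gaussian chain,
$I(X;Y_{\La}|U_m)=g(\bK_m,\La)$ and $I(U_m;Y_{\La}|U_{m+1})=\rho_m(\La)$.
Achievability follows from Theorems~\ref{t:ext} and~\ref{t:lay}.

For the converse, fix any chain, and let $\bK_2,\ldots,\bK_L$ be given by
Theorem~\ref{t:comp}. Choose $Y_l\in\cG_l$, and denote its precision matrix by
$\La_l$. We have
\begin{align}
\delta(Y_l,Y_{l+1}|U_{l+1})\le g(\bK_{l+1},\La_l)-g(\bK_{l+1},\La_{l+1}).
\label{gup}
\end{align}
For $l<L$, this follows by using (\ref{outside}) at $\La_l$ and (\ref{inside})
at $\La_{l+1}$, both with index $l+1$. For $l=L$, it is (\ref{worst}).
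Similarly, for $q>m$,
\begin{align}
\delta(Y_m,Y_q|U_m)\ge g(\bK_m,\La_m)-g(\bK_m,\La_q). \label{gdown}
\end{align}
For $m\ge2$, use (\ref{inside}) at $\La_m$ and (\ref{outside}) at $\La_q$. For
$m=1$, both sides are zero.

The Gaussian chain with the same matrices attains equality in (\ref{gup}) and
(\ref{gdown}). By (\ref{id1}) and (\ref{id2}), every bound in (\ref{ext}) and
(\ref{lay}) is at least as large for the Gaussian chain as for the given one.
The unions over (\ref{nest}) are closed by compactness. This proves both
capacity formulas.

Finally, let $L=2$ with one eavesdropper $Z$. The rectangles (\ref{rect}) lie
in the region just obtained. By \cite[Theorem~1]{EU}, the capacity region is
the closure of the union, over chains, of the pairs satisfying
\begin{align*}
R_1\le\delta(Y_1,Z|U_2),\qquad R_2\le\delta(Y_2,Z|U_3)-\delta(Y_2,Z|U_2)
\end{align*}
for all $Y_1\in\cG_1$ and $Y_2\in\cG_2$. We may take $\La_2^*=\La_Z$. Then
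(\ref{inside}) also holds at $\La_Z$, and the same argument gives
(\ref{rect}).

\section{Proof of Theorem~\ref{t:counter}}\label{a:counter}

Throughout, $d$ is fixed and $b>0$ is small. Constants in $O(\cdot)$ depend
only on $d$. We first use a continuum of strong users and a trivial
eavesdropper.

\subsection{The Channel}

Write $X=(X_1,\ldots,X_d)$ with $X_k\in\mathbb R^2$, and let $\bS=\bI$. Let
$\bJ$ be the rotation of $\mathbb R^2$ by $90^\circ$, acting blockwise on
$\mathbb R^{2d}$. There are $d$ weak users. The $k$th observes $Y_k$, which is
$X_k$ plus Gaussian noise of covariance $b^{-1}\bI$.

The strong users are indexed by $u=(u_1,\ldots,u_d)$, where each $u_k$ is a
unit vector in $\mathbb R^2$. User $u$ observes $Y_u=(\tilde Y,V)$, where
\begin{align}
\tilde Y_k=X_k+\frac{G_k+\eta_ku_k+\xi\bJ u_k}{\sqrt{2b}},\quad k=1,\ldots,d,
\qquad V=\sqrt{bd}\;u^\top X+G_0 .
\end{align}
Here $G_k\in\mathbb R^2$ and $\eta_k,\xi,G_0\in\mathbb R$ are independent
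standard Gaussians. The variable $\xi$ is common to all blocks. The noise in
$\tilde Y_k$ has covariance $b^{-1}\bI$ for every $u$. Thus every strong user
holds a copy of every weak user's output, and (\ref{pair}) holds.

Use the orthonormal basis $u_1,\ldots,u_d,\bJ u_1,\ldots,\bJ u_d$, with each
vector placed in its own block. The precision matrices of $\tilde Y$ and $Y_u$
are $\tilde\La_u=b\bI\oplus\bB$ and $\La_u=\bA\oplus\bB$, where
\begin{align}
\bA=b\,(\bI+d\,\mathbf 1\mathbf 1^\top),\qquad
\bB=2b\Big(\bI-\frac{\mathbf 1\mathbf 1^\top}{d+1}\Big),\qquad
\tr(\bA\bB)=\frac{4d^2b^2}{d+1}. \label{AB}
\end{align}
Put $C_1=g(\bI,\La_u)$, which does not depend on $u$, and $C_2=\log(1+b)$. Let
$C=C_1$ in the first scenario and $C=C_1-C_2$ in the second.

\subsection{A Bound for All Single-letter Schemes}

We show that every pair satisfying (\ref{ext}) or (\ref{lay}) for some $(U,X)$
with $E\|X\|^2\le2d$ obeys
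\begin{align}
R_1+(\mu-1)R_2\le C,\qquad\text{where }\ \mu=\frac{d^2}{2(1+b+bd^2)}>1.
\label{line}
\end{align}

\underline{Weak users.} Let $\theta(s)$ be the MMSE of $X_k$, given $U$ and an
observation of $X_k$ with precision $s\bI$, averaged over all $2d$
coordinates. Then $\theta(0)\le1$. The argument for (\ref{lin}), with a scalar
coefficient, gives
\begin{align*}
\theta(b)\le\frac{\theta(s)}{1+(b-s)\theta(s)},\qquad 0\le s\le b.
\end{align*}
Hence $\theta(b)=\kappa/(1+b\kappa)$ for some $\kappa\in[0,1]$, and
$\theta(s)\ge\kappa/(1+s\kappa)$ for $s\le b$. Put
$\gamma=\log\frac{1+b}{1+b\kappa}\ge0$. The I-MMSE relation and the bound
$\frac1d\sum_kI(X;Y_k)\le C_2$ yield
\begin{align}
\frac1d\sum_kI(X;Y_k|U)=\int_0^b\theta(s)\,ds\ge C_2-\gamma,\qquad
\frac1d\sum_kI(U;Y_k)\le\gamma. \label{weak}
\end{align}

\underline{Strong users.} Choose $u_1,\ldots,u_d$ uniformly on the circle,
independently of each other and of everything else. By Tweedie's formula,
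\begin{align*}
\hat X_k(U,y)=E[X_k|U,Y_k=y]=y+b^{-1}\nabla_y\log p_{Y_k|U}(y|U),
\end{align*}
which is a smooth gradient field in $y$. Let
$e_k=\hat X_k(U,\tilde Y_k)-X_k$. The law of $e_k$ given $u$ does not depend
on $u$, so $E(u_k^\top e_k)^2=\frac12E\|e_k\|^2$.

We claim that the variables $u_k^\top e_k$ are orthogonal. Condition on $U$,
$X$, $G_1,\ldots,G_d$ and $\xi$. The variables are then independent, so it
suffices to show that each has conditional mean zero. We have
$e_k=\nabla\psi(z)$ for a smooth function $\psi$ on $\mathbb R^2$, where
$z=\eta_ku_k+\xi\bJ u_k$. Since
$u_k=(\eta_kz-\xi\bJ z)/(\eta_k^2+\xi^2)$,
\begin{align*}
u_k^\top e_k=\frac{\eta_k\,z^\top\nabla\psi(z)-\xi\,(\bJ z)^\top\nabla\psi(z)}
{\eta_k^2+\xi^2}.
\end{align*}
Given $\eta_k$, the vector $z$ is uniform on the circle of radius
$(\eta_k^2+\xi^2)^{1/2}$. The second term averages to zero, because
$(\bJ z)^\top\nabla\psi(z)$ is the angular derivative of $\psi$. The average
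of the first term over the circle is an odd function of $\eta_k$, so its mean
is also zero. This proves the claim, and
\begin{align*}
E\Big(\sum_ku_k^\top e_k\Big)^2=\frac12\sum_kE\|e_k\|^2=d\,\theta(b).
\end{align*}
The left side is the error of an estimator of $u^\top X$ from $(U,\tilde Y)$.
The Gaussian bound on entropy and Jensen's inequality therefore give
\begin{align}
E_u\,I(X;V|U,\tilde Y)\le f(\kappa),\qquad\text{where }\
f(x)=\frac12\log\Big(1+\frac{bd^2x}{1+bx}\Big). \label{V}
\end{align}

Next, $g(\cdot,\tilde\La_u)$ is concave, with gradient
$\frac12\tilde\La_u(\bI+\tilde\La_u)^{-1}$ at $\bI$. The average of this
gradient over $u$ is invariant under rotations of each block and permutations
of the blocks. It is thus a non-negative multiple of $\bI$. Since
$\tr E[XX^\top]\le\tr\bI$,
\begin{align}
E_u\,I(X;\tilde Y|U)\le E_u\,g\big(E[XX^\top],\tilde\La_u\big)
\le g(\bI,\tilde\La_u)=C_1-f(1). \label{tY}
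\end{align}
The last equality is the matrix determinant lemma, with $\tilde\La_uu=bu$ and
$\|u\|^2=d$. For $0\le x\le1$,
\begin{align*}
f'(x)=\frac{bd^2}{2(1+bx)(1+b(1+d^2)x)}\ge\frac{\mu b}{1+bx},
\end{align*}
so $f(1)-f(\kappa)\ge\mu\gamma$. Adding (\ref{V}) and (\ref{tY}) gives
\begin{align}
E_u\,I(X;Y_u|U)\le C_1-\mu\gamma. \label{strong}
\end{align}
A minimum is at most an average, and a maximum is at least an average. In both
scenarios, (\ref{weak}) and (\ref{strong}) thus give $R_2\le\gamma$ and
$R_1\le C-(\mu-1)\gamma$. This proves (\ref{line}).

\subsection{A Scheme over Two Channel Uses}

Let $X'$ be uniform on $\{\pm1\}^{2d}$, and let $U$ be an independent uniform
sign. Send $X'$ in the first use and $U\bJ X'$ in the second. Both vectors lie
in $\{\pm1\}^{2d}$, and together they have identity covariance. The message of
the weak group is carried by the sense of the rotation.

Given $U$, the two outputs of strong user $u$ are equivalent to one
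observation of $X'$ with precision $\La_u+\La_u'$, where
$\La_u'=\bJ^\top\La_u\bJ=\bB\oplus\bA$. A uniform binary input at
signal-to-noise ratio $\lambda$ achieves
$\lambda/2-\lambda^2/4+O(\lambda^3)$~\cite{GSV}, which is within
$O(\lambda^3)$ of the Gaussian value. Apply (\ref{worst}) to
$\La\preceq\|\La\|\bI$. It shows that $I(X';Y_{\La})=g(\bI,\La)-O(b^3)$
whenever $\|\La\|=O(b)$. For such $\La$,
$g(\bI,\La)=\frac12\tr\La-\frac14\tr\La^2+O(b^3)$. Hence the strong user's
conditional mutual information per channel use is
\begin{align}
\tfrac12g(\bI,\La_u+\La_u')+O(b^3)=C_1-\tfrac14\tr(\La_u\La_u')+O(b^3)
=C_1-\frac{2d^2b^2}{d+1}+O(b^3),
\end{align}
where we used $\tr(\La_u\La_u')=2\tr(\bA\bB)$ and (\ref{AB}).

After normalization, weak user $k$ observes $O_1=\sqrt b\,X_k'+N_1$ and
$O_2=\sqrt b\,U\bJ X_k'+N_2$, with independent standard Gaussian noises. The
statistic $T=O_2^\top\bJ O_1$ satisfies $E[UT]=2b$ and $E[T^2]=2+O(b)$.
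Pinsker's inequality and the Cauchy--Schwarz inequality give
\begin{align}
I(U;O_1,O_2)\ge\frac12E\big[E[U|O_1,O_2]^2\big]
\ge\frac{E[UT]^2}{2E[T^2]}=b^2-O(b^3).
\end{align}
Also, $I(X';O_1,O_2|U)\le2C_2$.

Two uses of the channel form a pairwise degraded channel, to which the
achievability parts of Theorems~\ref{t:ext} and~\ref{t:lay} apply. In both
scenarios, we can therefore achieve
\begin{align}
R_1=C-\frac{2d^2}{d+1}\,b^2-O(b^3),\qquad R_2=\frac{b^2}2-O(b^3). \label{ach}
\end{align}
Both rates are positive for small $b$. The inequality (\ref{line}) is linear,
so it holds on the closed convex hull of the single-letter region. If
$(R_1,R_2')$ lies in this hull, then
\begin{align}
\frac{R_2'}{R_2}\le\frac{C-R_1}{(\mu-1)R_2}
=\frac{8d^2}{(d+1)(d^2-2)}+O(b)<\frac8d \label{gap}
\end{align}
for small $b$, because $(d+1)(d^2-2)>d^3$.

\subsection{Finite Groups and Finite Alphabets}

The conclusion (\ref{gap}) survives errors of order $b^3$ in (\ref{line}) and
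(\ref{ach}). Keep a finite set of strong users such that every $\La_u$ is
within $b^3$ of a retained matrix. By (\ref{lip}), the minimum of
$I(X;Y_u|U)$ over this set exceeds the average in (\ref{strong}) by at most
$O(b^3)$, uniformly in $(U,X)$. This gives the Gaussian example with finite
groups.

To make all precision matrices positive definite, add $b^3\bI$ to each of
them, including the eavesdropper's zero matrix. This preserves (\ref{pair}).
By (\ref{lip}), it changes every mutual information above by $O(b^3)$.

For the discrete example, start from the channel with finite groups and a
trivial eavesdropper, and restrict the input to $\{\pm1\}^{2d}$. Then
$E\|X\|^2=2d$ holds automatically, and the two-use scheme is still available.
Apply one finite quantizer to every real coordinate of $Y_k$, $\tilde Y$ and
$V$. Each strong user still holds a copy of each weak user's output, so
(\ref{pair}) is preserved.

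Along nested quantizers that generate the Borel sets, the input--output mutual
informations increase to their unquantized values. By Dini's theorem, the
convergence is uniform over input distributions, for one and for two channel
uses. It is then also uniform for the quantities $I(X;Y|U)$ and
$I(U;Y)=I(X;Y)-I(X;Y|U)$. A sufficiently fine quantizer makes all these errors
at most $b^3$, which completes the proof.

\end{document}
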